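# Generation of non-factorizing spatiotemporal correlated noise in d+1 dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A homogeneous Gaussian field which is an Ornstein-Uhlenbeck process along every straight line has the autocorrelation $e^{-\|x\|}$ for some norm. Traulsen, Lippert, and Behn gave a Langevin equation and an exact discrete algorithm for the factorizing norm in 1+1 dimensions. We remove the restrictions on both norm and dimension. Every such field, the isotropic one included, is generated by a local and causal Langevin equation containing a direction variable. A finite linear recursion which is exact for every step size exists if and only if $\|x\|=\sum_j c_j|a_j\cdot x|$ with integer vectors $a_j$, and it is then given explicitly. In the plane, a recursion with only three predecessors per site converges uniformly to the isotropic exponential autocorrelation.

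## I. INTRODUCTION

Models of extended systems driven by colored noise need a random field with a prescribed correlation length $\lambda$ and correlation time $\tau$ [1]. It is convenient if the field obeys a local Langevin equation and can be generated site by site without discretization error.

Traulsen, Lippert, and Behn (TLB) [2] achieved this in 1+1 dimensions for the autocorrelation $e^{-|r|/\lambda-|t|/\tau}$. Their field solves

$$(1+\lambda\partial_r)(1+\tau\partial_t)\varphi=\xi \tag{1}$$

with white noise $\xi$. On a lattice, normalized to unit variance, it is generated exactly by

$$\varphi_{j,t}=\rho_1\varphi_{j-1,t}+\rho_2\varphi_{j,t-1}-\rho_1\rho_2\varphi_{j-1,t-1}+\sqrt{(1-\rho_1^2)(1-\rho_2^2)}\;\xi_{j,t}, \tag{2}$$

where $\rho_1=e^{-\Delta r/\lambda}$, $\rho_2=e^{-\Delta t/\tau}$, and the $\xi_{j,t}$ are independent standard Gaussian numbers. TLB set aside higher dimensions because the obvious extension factorizes in the spatial coordinates.

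Related exact constructions are also tied to a single set of axes. This holds for Pickard fields [3], for the linear-cost generator of Ref. [4], and for causal continuous autoregressive moving-average fields [5]. The canonical 1+1 dimensional process of Ref. [6] has the TLB autocorrelation in light-cone coordinates.

Isotropic exponential correlations are usually obtained from $(1-\lambda^2\Delta)^{(d+1)/4}\varphi=\xi$ [7], which is nonlocal for $d=2$. Rational approximations [8] and sparse Cholesky factors [9] need a growing order or stencil to converge. Circulant embedding is exact when the embedding is nonnegative, but it is global and takes of order $N\log N$ operations for $N$ sites [10].

In this paper we treat all Gaussian fields which are Ornstein-Uhlenbeck processes (OUPs) along every line. They are recalled in Sec. II. We obtain three results which, to our knowledge, are new.

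1. Each of them, in any dimension, is generated by a local and causal Langevin equation (Sec. III B).
2. We determine exactly which of them have a finite recursion that is exact for all step sizes. They form a dense class, and each can be sampled in $O(N)$ operations. Sufficiency is shown in Sec. III A and necessity in Sec. IV.
3. Isotropy can be approached without enlarging the stencil of Eq. (2) (Sec. III C).

Several ingredients come from other fields. The covariance matrix of Sec. III A is Varchenko's matrix [11]. Gao and Zhang [12] proved that for simple arrangements it has a diagonal form, with the entries which appear below as noise variances. We need the reduction in an explicit local and triangular form, and derive it directly. Finite-valued Markov fields on line arrangements were constructed by Schreiber and van Lieshout [13]. Exponential correlations from Poisson lines go back to Switzer [14]. Further borrowings are credited where they occur. All results are analytic.

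## II. ORNSTEIN-UHLENBECK FIELDS

We write $x=(\mathbf r,t)\in\mathbb R^n$ with $n=d+1$. Everything also applies to purely spatial fields, with $n=d$.

An *OU field* is a homogeneous Gaussian field with zero mean, unit variance, and continuous autocorrelation $K$, whose restriction to each straight line is an OUP. Then $K(sx)=K(x)^{|s|}$, so $K$ is the characteristic function of a symmetric 1-stable law. The spectral representation of such laws [15] gives

$$K(x)=e^{-\|x\|},\qquad \|x\|=\int|u\cdot x|\,\mu(du). \tag{3}$$

Here $\mu$ is a finite measure on the unit sphere whose support spans $\mathbb R^n$. Conversely, each such $\mu$ defines an OU field.

The TLB field has two atoms. The isotropic norm $|\mathbf r|/\lambda+|t|/\tau$ has a uniform measure on the spatial directions and an atom on the time axis.

A factor $e^{-|t|/\tau}$ is easily supplied. If the $\tilde\varphi_t$ are independent samples of a spatial field, then

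$$\varphi_0=\tilde\varphi_0,\qquad \varphi_{t+1}=e^{-\Delta t/\tau}\varphi_t+\sqrt{1-e^{-2\Delta t/\tau}}\;\tilde\varphi_{t+1} \tag{4}$$

multiplies its autocorrelation by exactly this factor.

Finally we specify what is meant by a recursion. Label the point $hx$ of the lattice $h\mathbb Z^n$ by $x\in\mathbb Z^n$, and define shifts by $(T^vF)(x)=F(x-v)$. A field has an *exact finite recursion* at step size $h$ if its lattice restriction is one component of a homogeneous vector field $\Phi$ obeying

$$A(T)\Phi=B(T)\xi,\qquad \det A\not\equiv0. \tag{5}$$

Here $A$ and $B$ are finite matrices of real Laurent polynomials in the shifts, and $\xi$ consists of independent standard Gaussian numbers. Auxiliary fields, several noises, and a stencil depending on $h$ are all allowed.

## III. A GENERALIZATION TO d+1 DIMENSIONS

### A. Recursive Generation

#### 1. Arrangements of hyperplanes

Equation (2) can be read as a rule for the four cells around the crossing of two grid lines. We show that this rule does not require a rectangular grid.

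Consider a locally finite family of hyperplanes $H$ in $\mathbb R^n$ with weights $0\le\rho_H<1$. We assume that it is *simple*: the hyperplanes through any one point have linearly independent normals. They cut space into open convex cells $C$. We want a Gaussian field on the cells with covariance

$$V(C,C')=\prod_{H\text{ separates }C,\,C'}\rho_H. \tag{6}$$

The cells are ordered by a convex function $f$. We require that $f$ has a unique minimum point $z_C$ on each closed cell $\bar C$, and that different cells have different minimum points. Two choices will be used.

*(a) $f(x)=|x-o|^2$, for almost any point $o$.* The minimum points are unique by strict convexity. Suppose that $z=z_C=z_{C'}$ with $C\ne C'$. Minimality on $\bar C$ gives $z-o=\sum_{H\ni z}\alpha_He_H$ with $\alpha_H\ge0$, where the normals $e_H$ point towards $C$. Some $H\ni z$ separates $C$ from $C'$. Minimality on $\bar C'$ then forces $\alpha_H=0$. Hence the orthogonal projection of $o$ onto the intersection of the other hyperplanes through $z$ lies on $H$. This confines $o$ to a countable union of hyperplanes, which we avoid.

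*(b) $f$ linear,* if the cells are bounded and $f$ is constant on no edge. Each cell then has one lowest vertex. Each vertex is lowest for exactly one cell, because all coefficients in $\nabla f=\sum\alpha_He_H$ are nonzero.

Let $S_C$ be the set of hyperplanes through $z_C$. It has at most $n$ elements. By simplicity, for each $J\subseteq S_C$ there is a cell $C^J$ which touches $z_C$ and is separated from $C$ by exactly the hyperplanes in $J$. For $J\neq\emptyset$ we have $f(z_{C^J})<f(z_C)$, so $C^J$ precedes $C$. With $\rho_J=\prod_{H\in J}\rho_H$, the recursion is

$$(L\varphi)(C)\equiv\sum_{J\subseteq S_C}(-1)^{|J|}\rho_J\,\varphi(C^J)=\sigma_C\,\xi_C,\qquad \sigma_C^2=\prod_{H\in S_C}(1-\rho_H^2). \tag{7}$$

It expresses $\varphi(C)$ through at most $2^n-1$ earlier values and one random number. We claim that

$$LVL^{\rm T}=\operatorname{diag}(\sigma_C^2). \tag{8}$$

To see this, let $\Gamma_C$ be the intersection of the open half-spaces which contain $C$ and are bounded by the members of $S_C$. The convex set $\bar\Gamma_C$ coincides with $\bar C$ near $z_C$. Therefore $z_C$ is also the unique minimum point of $f$ on $\bar\Gamma_C$.

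The sum over $J$ in $(LV)(C,C')$ factorizes over $H\in S_C$. The factor belonging to $H$ is $1-\rho_H^2$ if $C$ and $C'$ lie on the same side of $H$. Otherwise it is $\rho_H-\rho_H=0$. Thus

$$(LV)(C,C')=\begin{cases}\sigma_C^2\,V(C,C'),& C'\subset\Gamma_C,\\ 0,&\text{otherwise.}\end{cases} \tag{9}$$

Since $LVL^{\rm T}$ is symmetric, it suffices to consider entries with $f(z_{C'})\le f(z_C)$. Such an entry is a linear combination of the numbers $(LV)(C,C'^J)$. A nonzero term requires $C'^J\subset\Gamma_C$, and hence $z_{C'}\in\bar\Gamma_C$. This forces $z_{C'}=z_C$, so $C'=C$ and $J=\emptyset$. The one remaining term equals $\sigma_C^2$, which proves Eq. (8).

With choice (a), the finitely many cells meeting an open ball around $o$ include all their predecessors. On these cells $L$ is triangular with unit diagonal, and Eq. (8) gives $V=L^{-1}\operatorname{diag}(\sigma_C^2)(L^{-1})^{\rm T}$. *Hence the recursion (7), started in the cell of $o$, produces exactly the covariance (6).* There is no transient, and no boundary data are needed. For a rectangular grid one recovers Eq. (2) together with the boundary OUPs of TLB.

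#### 2. Lattices

Now let

$$\|x\|=\sum_{j=1}^m c_j\,|a_j\cdot x|,\qquad c_j>0,\quad a_j\in\mathbb Z^n, \tag{10}$$

where the $a_j$ are pairwise nonparallel and span $\mathbb R^n$. We use the hyperplanes $a_j\cdot x\in\theta_j+\mathbb Z$, a multigrid in the sense of de Bruijn [16]. The weights are $\rho_j=e^{-hc_j}$, and $1,\theta_1,\dots,\theta_m$ are taken rationally independent.

This arrangement is simple. Indeed, a dependence among the normals at one point could be written with integer coefficients, and would give a rational relation between the $\theta_j$ and 1.

Two lattice points $x,y$ are separated by exactly $|a_j\cdot(x-y)|$ hyperplanes of family $j$. Their cells therefore have covariance

$$V=e^{-h\|x-y\|}\qquad\text{for every }h>0. \tag{11}$$

By (b), the number of cells per lattice site equals the number of vertices per site,

$$\kappa=\sum_{j_1<\dots<j_n}|\det(a_{j_1},\dots,a_{j_n})|. \tag{12}$$

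A ball with $N$ sites thus requires $\kappa N[1+o(1)]$ applications of Eq. (7). The cells have finitely many shapes, so each $S_C$ is found in bounded time. Any order with predecessors first may be used, for example depth-first. *The total cost is $O(N)$, with a constant independent of $h$ and of the $c_j$.*

For a generic linear $f$, the operator $L$ commutes with lattice translations. Take the Gaussian field with covariance $V$ and collect the $\kappa$ cells of one period into a vector $\Phi$. By Eq. (8), $\Phi$ obeys Eq. (5) with $B=1$. The Fourier transform of Eq. (8) reads $A\hat VA^*=1$, so $\det A\not\equiv0$. Every norm (10) therefore has an exact finite recursion for all $h$.

These norms approximate any norm (3) to arbitrary relative accuracy. One only has to replace $\mu$ by finitely many atoms in rational directions.

As an example, take three normals at $120^\circ$ in the plane, with $a_1+a_2+a_3=0$ and equal weights $\rho$. Here $\theta_j=1/2$ already gives a simple arrangement. The cells are labelled by $k\in\mathbb Z^3$, where $k_j$ is the integer nearest to $a_j\cdot\mathbf r$, and $s=k_1+k_2+k_3\in\{0,\pm1\}$. The cells with $s=0$ are the sites of a triangular lattice. For $f=(a_1-a_2)\cdot\mathbf r$, Eq. (7) becomes

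$$\varphi_k=\rho\,(\varphi_{k-p}+\varphi_{k-q})-\rho^2\varphi_{k-p-q}+(1-\rho^2)\,\xi_k, \tag{13}$$

with $(p,q)=(e_1,-e_2)$, $(e_1,e_3)$, $(-e_2,-e_3)$ for $s=0,1,-1$, respectively, where the $e_j$ are the unit vectors of $\mathbb Z^3$. Three steps per site give exactly the sixfold symmetric autocorrelation $\rho^{|\Delta k_1|+|\Delta k_2|+|\Delta k_3|}$.

### B. Continuous Approach

#### 1. Generalized Langevin equation

We return to an arbitrary measure $\mu$. On $n$-tuples $u=(u_1,\dots,u_n)$ of unit vectors we define the finite measure

$$\nu(du)=\frac{2^n}{n!}\,|\det u|\;\mu(du_1)\cdots\mu(du_n). \tag{14}$$

For linearly independent $u_j$, expand the unit vector of the time axis as $e_t=\sum_j\alpha_ju_j$, and put $\epsilon_j=\operatorname{sgn}\alpha_j$. If $\alpha_j=0$, we use instead the sign of the corresponding coefficient of a fixed generic vector $\ell$. Let $\chi_u$ be the indicator function of the cone

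$$\Gamma_u=\{x:\ \epsilon_j\,u_j\cdot x>0\text{ for all }j\}.$$

This cone lies in the future $t>0$. The basic identity is

$$e^{-\|x-y\|}=\int\nu(du)\int dz\;\chi_u(x-z)\,e^{-\|x-z\|}\;\chi_u(y-z)\,e^{-\|y-z\|}. \tag{15}$$

We derive it by counting cells through their lowest vertices, a standard device of stochastic geometry [17]. Assume first that all $\alpha_j$ are nonzero for $\nu$-almost every $u$.

Let the hyperplanes $\{u\cdot x=p\}$ form a Poisson process with intensity $2\mu(du)\,dp$. Almost surely this arrangement is simple and its cells are bounded. The mean number of hyperplanes meeting the segment $xy$ is $2\|x-y\|$. A hyperplane meeting a triangle meets, almost surely, exactly two of its sides. The mean number meeting the triangle $xyz$ is therefore

$$\|x-y\|+\|x-z\|+\|y-z\|.$$

The points $x$ and $y$ share a cell with probability $e^{-2\|x-y\|}$. That cell has exactly one earliest vertex. An intersection point $z$ of $n$ hyperplanes with normals $u$ is this vertex if and only if both $x-z$ and $y-z$ lie in $\Gamma_u$ and no other hyperplane meets the triangle $xyz$.

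We compute the mean number of such points by the multivariate Mecke formula [18]. It says that one integrates over the $n$ selected hyperplanes with their intensity, while the others remain the same Poisson process. With $dp_1\cdots dp_n=|\det u|\,dz$ this gives

$$e^{-2\|x-y\|}=\int\nu(du)\int dz\;\chi_u(x-z)\chi_u(y-z)\,e^{-\|x-y\|-\|x-z\|-\|y-z\|}. \tag{16}$$

Multiplication by $e^{\|x-y\|}$ yields Eq. (15).

In the general case we replace $e_t$ by $e_t+\ell/k$, with $k=1,2,\dots$. By Fubini's theorem, for almost every $\ell$ the above assumption holds for all these vectors and for $\ell$ itself. As $k\to\infty$ the signs settle at the $\epsilon_j$ defined above. Equation (15) then follows by dominated convergence.

Now let $W(dz,du)$ be Gaussian white noise with intensity $dz\,\nu(du)$. By Eq. (15), the causal moving average

$$\varphi(x)=\int\chi_u(x-z)\,e^{-\|x-z\|}\,W(dz,du) \tag{17}$$

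is the OU field (3). For a unit vector $\omega$, define $\eta(z,\omega)\,dz=\int_u\chi_u(\omega)\,W(dz,du)$. This noise is white in space and time,

$$\langle\eta(z,\omega)\eta(z',\omega')\rangle=Q(\omega,\omega')\,\delta(z-z'),\qquad Q(\omega,\omega')=\nu\{u:\ \omega,\omega'\in\Gamma_u\}. \tag{18}$$

In polar coordinates $x-z=s\omega$, Eq. (17) is the integral over $\omega$ of

$$\psi(x,\omega)=\int_0^\infty ds\,s^{n-1}e^{-s\|\omega\|}\,\eta(x-s\omega,\omega).$$

This step is understood after smearing in $x$ with a test function. All integrals then converge in mean square, because $Q$ is bounded and $\|\omega\|$ is bounded away from zero. The $s$-integral is $(n-1)!$ times the $n$-th power of $(\|\omega\|+\omega\cdot\nabla)^{-1}$. *Thus every OU field is generated by*

$$\big(\|\omega\|+\omega\cdot\nabla\big)^n\,\psi(x,\omega)=(n-1)!\;\eta(x,\omega),\qquad \varphi(x)=\int_{\omega_t>0}d\omega\;\psi(x,\omega). \tag{19}$$

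This is a chain of $n$ damped transport equations along each future direction. Its tempered solution is unique, since $\|\omega\|+i\omega\cdot k$ has no zero for real $k$.

If $\mu$ has finitely many atoms $u_j$, whether rational or not, the direction variable becomes discrete. Divide the half-space $t>0$ into simplicial cones $\Sigma$ on which all $u_j\cdot x$ have fixed signs. Inside $\Sigma$ the noise does not depend on $\omega$, and we call it $\eta_\Sigma$. If $w_1,\dots,w_n$ span the edges of $\Sigma$, then $\|\sum s_iw_i\|=\sum s_i\|w_i\|$ for $s_i\ge0$. Integrating Eq. (17) over each cone in the coordinates $s_i$ gives

$$\varphi=\sum_\Sigma\varphi_\Sigma,\qquad \prod_{i=1}^n\big(\|w_i\|+w_i\cdot\nabla\big)\,\varphi_\Sigma=|\det w|\;\eta_\Sigma. \tag{20}$$

These are finitely many equations of the type (1) in oblique coordinates, coupled only through the covariance (18) of their noises. For the TLB norm a single quadrant contributes, and Eq. (20) reduces to Eq. (1).

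#### 2. Generalized Fokker-Planck equation

Consider a spatial arrangement in a ball, with the temporal factor $e^{-|t|/\tau}$. The continuous-time form of Eq. (4) is

$$\tau\,d\boldsymbol\varphi=-\boldsymbol\varphi\,dt+\sqrt{2\tau}\,L^{-1}\operatorname{diag}(\sigma_C)\,d\mathbf W,$$

with independent standard Wiener processes. By Eq. (8), its Fokker-Planck equation is

$$\tau\,\partial_tp=\nabla_\varphi\cdot(\boldsymbol\varphi\,p+V\nabla_\varphi p). \tag{21}$$

The probability current vanishes for the Gaussian density with covariance $V$. Since $\det L=1$, this density is

$$p_s(\boldsymbol\varphi)=\prod_C\frac{1}{\sqrt{2\pi}\,\sigma_C}\exp\left[-\frac{(L\varphi)(C)^2}{2\sigma_C^2}\right]. \tag{22}$$

The weight is local and explicitly normalized at any finite mesh size.

### C. The Isotropic Case

#### 1. Langevin equation in 2+1 dimensions

We apply Eq. (19) to the plane with the norm $|\mathbf r|/\lambda$, the second coordinate playing the role of time. Label lines by their angle $\alpha\in(0,\pi)$, so that $\mu=d\alpha/2\lambda$. The cones are the sectors $\alpha<\theta<\beta$, with $\nu=\lambda^{-2}\sin(\beta-\alpha)\,d\alpha\,d\beta$.

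For $\omega=(\cos\theta,\sin\theta)$ and $\theta\le\theta'$ we integrate over $\alpha<\theta$ and $\beta>\theta'$. The result is $Q=q/\lambda^2$, where

$$q(\theta,\theta')=\sin\theta+\sin\theta'-\sin|\theta-\theta'|. \tag{23}$$

Including the temporal OUP, we obtain

$$(1+\tau\partial_t)(1+\lambda\,\omega\cdot\nabla)^2\,\psi=\zeta,\qquad \varphi=\int_0^\pi d\theta\,\psi,$$

$$\langle\zeta\zeta'\rangle=2\tau\lambda^2\,q(\theta,\theta')\,\delta(\mathbf r-\mathbf r')\,\delta(t-t'). \tag{24}$$

*This local equation yields exactly the autocorrelation $e^{-|\mathbf r|/\lambda-|t|/\tau}$.* As a check, $\lambda^2\iint q\,d\theta\,d\theta'=2\pi\lambda^2$, which is the integral of $e^{-|\mathbf r|/\lambda}$ over the plane.

The angle cannot be replaced by finitely many components. A determined finite system of linear differential equations with constant coefficients has a rational spectral density, whereas $(1+\lambda^2k^2)^{-3/2}$ is not rational.

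#### 2. Fixed arrangements

The stencil of Eq. (7) does not depend on the number of directions, so we may add directions while refining the mesh.

Take $m\ge2$ equally spaced directions in the plane, with unit normals $u_j$. In each direction draw parallel lines at distance $mh$, with generic offsets, so that no three lines meet. Give every line the weight $e^{-\gamma}$, where $\gamma=(mh/\lambda)\sin(\pi/2m)$. The number of cells per unit area is

$$\frac{1}{(mh)^2}\sum_{i<j}|\det(u_i,u_j)|=\frac{\cot(\pi/2m)}{2mh^2}\le\frac1{\pi h^2}.$$

Consider two points at separation $\mathbf r$. The number of lines of family $j$ between them differs from $|u_j\cdot\mathbf r|/mh$ by less than one. Hence $-\ln V$ differs by at most $m\gamma\le\pi mh/2\lambda$ from

$$\lambda^{-1}\sin(\pi/2m)\sum_j|u_j\cdot\mathbf r|.$$

This is the support function of a regular $2m$-gon. It lies between $cs$ and $s$, where $s=|\mathbf r|/\lambda$ and $c=\cos(\pi/2m)$. Moreover,

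$$e^{-cs}-e^{-s}\le(1-c)\,s\,e^{-cs}\le\frac{1-c}{e\,c}<\frac{0.65}{m^2}.$$

For $h<\lambda$ we choose $m=\lceil(\lambda/h)^{1/3}\rceil$ and find

$$\big|V-e^{-|\mathbf r|/\lambda}\big|\le\frac{\pi mh}{2\lambda}+\frac{0.65}{m^2}<4\left(\frac h\lambda\right)^{2/3}. \tag{25}$$

*The bound holds for all pairs of points in the whole plane.* The field is exactly Gaussian, and each value is computed from at most three others, as in Eq. (2).

#### 3. Random arrangements

In any dimension the autocorrelation can instead be kept exact. Let $0<\varepsilon\le1$. Run Eq. (7) on Poisson hyperplanes with intensity $\mu(du)\,dp/\varepsilon$ and weight $\rho=1-\varepsilon$.

The number of hyperplanes between $x$ and $y$ is Poisson distributed with mean $s/\varepsilon$, where $s=\|x-y\|$. Averaging over the arrangement gives

$$\overline V=e^{-s},\qquad \operatorname{var}V=e^{-2s}\big(e^{\varepsilon s}-1\big)\le\varepsilon\, e^{-s}(1-e^{-s})\le\frac\varepsilon4. \tag{26}$$

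The field is homogeneous, has Gaussian one-point distributions, and has exactly the autocorrelation (3) for every $\varepsilon$. It is isotropic if $\mu$ is. Each fourth cumulant is a sum of three covariances of entries of $V$, and is thus at most $3\varepsilon/4$ in modulus.

For $\varepsilon=1$ this is the mosaic of Ref. [14] with Gaussian values. As $\varepsilon\to0$, Eq. (26) shows that all finite-dimensional distributions converge to those of the OU field. The recursion has at most $2^n-1$ terms per cell throughout.

## IV. FIELDS WITHOUT AN EXACT RECURSION

We now show that Sec. III A covers all possible cases. *If an OU field has an exact finite recursion for uncountably many step sizes $h$, then its norm has the form (10).* We may assume $n\ge2$. A function is called *finite* if it has finite support.

### A. Reduction to first-order factors

Multiplying Eq. (5) by the adjugate of $A$ shows that $\det A(T)\,\varphi$ is a finite moving average of white noise. Its autocorrelation is therefore finite. With $K_h(x)=e^{-h\|x\|}$, this means that $p_h(T)K_h$ is finite for the nonzero polynomial $p_h=\det A(T)\det A(T^{-1})$.

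There are only countably many possibilities for the support $M$ of $p_h$ and the support $M'$ of $p_hK_h$. Hence one pair $(M,M')$ occurs for uncountably many $h$. For these $h$, the matrix $e^{-h\|x-v\|}$, with rows $x\notin M'$ and columns $v\in M$, has rank less than $|M|$. Its minors of order $|M|$ are entire functions of $h$, so they vanish identically.

The entries belong to the ring of finite sums $\sum k_b\,e^{-hb}$ with integer $k_b$ and real $b$. This ring has no zero divisors. The matrix therefore has a nonzero null vector with entries in the ring.

Different exponentials are linearly independent, so we can restate this on the group $\mathbb Z^n\times\mathbb R$. Let $X^g$ denote the shift by $g=(v,b)$, which corresponds to $e^{-hb}T^v$. Let $I$ be the indicator function of the graph $\{(x,\|x\|):x\in\mathbb Z^n\}$. We have found a nonzero polynomial $P=\sum_gk_gX^g$ with integer coefficients for which $PI$ is finite. The integer polynomials with this property form an ideal $\mathcal J$.

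The next step adapts an argument of Kari and Szabados [19], who treated polynomials that annihilate a configuration everywhere. Put $P^{[s]}=\sum_gk_gX^{sg}$ and $k=\sum_g|k_g|$.

For a prime $p>k$ we have $P^{[p]}\equiv P^p \pmod p$. Thus $P^{[p]}I$ is divisible by $p$ outside a finite set. Its modulus is at most $k<p$, so $P^{[p]}\in\mathcal J$. Iterating, we get $P^{[s]}\in\mathcal J$ whenever all prime factors of $s$ exceed $k$. This includes $s=1+jR$ for all $j\ge0$, where $R=k!$.

Fix $g_0$ in the support of $P$. Expand $\prod_{g\ne g_0}(Y-X^{Rg})=\sum_jF_jY^j$, the product running over the rest of the support. Then

$$\sum_jF_j\,P^{[1+jR]}=k_{g_0}X^{g_0}\prod_{g\ne g_0}\big(X^{Rg_0}-X^{Rg}\big)\in\mathcal J. \tag{27}$$

We divide by the integer $k_{g_0}$ and by a monomial, and set $h=1$. It follows that

$$\prod_i\big(1-e^{-b_i}T^{v_i}\big)\,K\quad\text{is finite}, \tag{28}$$

for some $v_i\in\mathbb Z^n$ and real $b_i$. A factor with $v_i=0$ is a nonzero constant and can be dropped.

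### B. Behavior at large distances

Each factor in Eq. (28) is injective on functions that tend to zero at infinity. Indeed, a function which it annihilates is a geometric progression along each line $x+\mathbb Zv_i$, and a nonzero progression cannot decay in both directions.

For a linear subspace $U$, define

$$D_U=\prod_{v_i\notin U}\big(1-e^{-b_i}T^{v_i}\big).$$

Such operators are familiar from the theory of box splines [20]. The remaining factors of Eq. (28) act within each coset of $U\cap\mathbb Z^n$. They annihilate $D_UK$ on all but finitely many cosets. By injectivity, $D_UK$ vanishes beyond a bounded distance from $U$.

Let $y\notin U$. By Dirichlet's approximation theorem there are $s_l\to\infty$ and $x_l\in\mathbb Z^n$ with $x_l-s_ly\to0$. The distance of $x_l$ from $U$ diverges, and

$$\frac{K(x_l+x)}{K(x_l)}\to E_y(x)=\exp\Big[-\lim_{s\to\infty}\big(\|sy+x\|-\|sy\|\big)\Big].$$

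The limit in the exponent is the one-sided derivative of the norm at $y$ in the direction $x$. We conclude that

$$D_UE_y=0\ \text{ on }\mathbb Z^n\qquad\text{whenever }y\notin U. \tag{29}$$

First we show that the norm has finitely many terms. Choose a point $y$ at which it is differentiable, with gradient $w$. We also require that $y$ lies in none of the proper subspaces spanned by some of the $v_i$. Such points are dense.

Here $E_y(x)=e^{-w\cdot x}$, and factor $i$ multiplies this function by $1-e^{w\cdot v_i-b_i}$. Let $U$ be the span of those $v_i$ for which $w\cdot v_i=b_i$. Then $D_UE_y\ne0$, so Eq. (29) forces $y\in U$ and hence $U=\mathbb R^n$. Thus $w$ solves $n$ independent equations from a finite list. Only finitely many gradients occur, and the norm is a maximum of finitely many linear functions.

Its Laplacian, which is the measure $2\int\delta(u\cdot x)\,\mu(du)$, is then carried by finitely many hyperplanes. So $\mu$ is carried by their normals, and $\|x\|=\sum_jc_j|u_j\cdot x|$ with finitely many pairwise nonparallel $u_j$.

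It remains to show that each $u_j$ has a rational direction. Let $U$ be the span of the $v_i$ orthogonal to $u_j$, and suppose that $U\ne u_j^\perp$. Choose $y\in u_j^\perp$ outside $U$ and outside the other hyperplanes $u_l^\perp$. Then, for some vector $w$,

$$E_y(x)=e^{-w\cdot x}F(u_j\cdot x),\qquad F(s)=e^{-c_j|s|}.$$

Every factor of $D_U$ acts on $F$ as $F(s)\mapsto F(s)-\text{const}\times F(s-u_j\cdot v_i)$, with $u_j\cdot v_i\ne0$. As before, this map is injective on functions on the group $u_j\cdot\mathbb Z^n$ that decay as $s\to\pm\infty$. Therefore $D_UE_y\neq0$, contrary to Eq. (29).

Hence $u_j^\perp$ is spanned by integer vectors, and $u_j$ is a multiple of an integer vector. This is Eq. (10), and the proof is complete.

In particular, for $d\ge2$ the autocorrelation $e^{-|\mathbf r|/\lambda-|t|/\tau}$ has no exact finite recursion, except possibly for countably many step sizes. This includes $d=3$, although there the field obeys the local equation $(1+\tau\partial_t)(1-\lambda^2\Delta)\varphi=\xi$.

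## V. CONCLUSIONS

Factorization in the coordinates is needed neither for the Langevin equation nor for the algorithm of TLB. The Langevin equation extends to every OU field in every dimension, in the form (19). The algorithm extends to the cells of every simple arrangement. On a lattice, a finite linear recursion exact for all step sizes exists for the norms (10) and for no others.

For the isotropic field at finite mesh size, our recursions give either exact Gaussianity or the exact autocorrelation, and both only in the limit. Section IV shows that on a periodic lattice no finite linear recursion can provide both for all step sizes. When only accuracy on a regular grid matters, circulant embedding remains preferable for that field. The present scheme offers a fixed stencil, an explicit probability density, and a domain that can be enlarged without resampling.

We have not determined whether exceptional step sizes actually occur in Sec. IV, and we do not claim that the exponent in Eq. (25) is optimal.
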